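\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{exam}[thm]{Example}
\newtheorem{quest}[thm]{Question}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\core}{core}
\newcommand{\m}{\mathfrak m}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\ol}[1]{\overline{#1}}

\begin{document}

\title[Cores and rational surface singularities]
{An elementary proof that cores detect\\ rational surface singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Okuma, Watanabe and Yoshida proved that, in characteristic different from
two, a normal surface singularity is rational exactly when the core
preserves inclusions of integrally closed $\m$-primary ideals. Their proof
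rests on the theory of $p_g$-ideals. We give a short proof by calculation
with parameter ideals. It needs only an infinite residue field, so it also
covers characteristic two and mixed characteristic.
\end{abstract}

\maketitle

\section{Introduction}

Let $(A,\m)$ be an excellent normal local domain of dimension two whose
residue field is infinite. One calls $A$ a \emph{rational singularity} if
$H^1(X,\cO_X)=0$ for one, equivalently every, resolution $X\to\Spec A$.
By the work of Lipman \cite{Li} and Lipman--Teissier \cite{LT}, rationality
can be read off from ideals: it amounts to the inclusion
$\ol{Q^2}\subset Q$ for all parameter ideals $Q$, where the bar denotes
integral closure.

The intersection of the reductions of an ideal $I$ is its \emph{core},
written $\core(I)$. It first appeared in Rees--Sally \cite{RS}, and
formulas for it were found by Huneke--Swanson \cite{HS},
Corso--Polini--Ulrich \cite{CPU}, Hyry--Smith \cite{HyS}, Huneke--Trung
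\cite{HT} and Polini--Ulrich \cite{PU}. Our subject is the following
theorem.

\begin{thm}[See Theorem~\ref{main}]\label{intro}
The ring $A$ is a rational singularity if and only if
$\core(I')\subset\core(I)$ whenever $I'\subset I$ are integrally closed
$\m$-primary ideals.
\end{thm}

For rings containing an algebraically closed field of characteristic
different from $2$, this is the main theorem of Okuma, Watanabe and Yoshida
\cite[Theorem~1.1]{OWY}. For the ``only if'' part they compute the core as
a cycle on a resolution. That computation uses the theory of $p_g$-ideals
and their Rees algebras \cite{OWYgood,OWYrees}, a formula for the core, a
theorem of Hyry and Smith on its integral closedness, and an analysis of
successive contractions of $(-1)$-curves. For the ``if'' part they take an
element $f\in I$ whose square lies outside a reduction of $I$, and place
it in a $p_g$-ideal $I'\subset I$ by blowing up points of the cohomological
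cycle. In characteristic zero, the ``only if'' part also follows from
Shibata's description of the core as an $\omega$-multiplier ideal
\cite{Sh}.

We prove the ``only if'' part without computing the core, using a
$2\times2$ determinant that relates a reduction of $I'$ to a reduction of
$I$. For the ``if'' part we keep the plan of \cite{OWY} and replace both
of its steps. The element $f$ is given by a formula, which removes the
restriction on the characteristic. The ideal $I'$ is the preimage of a
principal ideal in the normalization of a curve.

Beyond textbook material, we quote only resolution of surface singularities
and the Huneke--Itoh theorem. Both are also used in \cite{OWY}. Here they
serve only to obtain the classical criterion for rationality recalled
above; every statement about cores is proved from the definition. Our
argument does not give the description of cores by cycles or the results on
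good ideals in \cite{OWY}.

The paper is arranged as follows. Section~\ref{s:pre} recalls two known
facts on reductions. In Section~\ref{s:main} we deduce
Theorem~\ref{intro} from the results of the last two sections, which are
independent of each other. Section~\ref{s:rat} proves the inclusion of
cores in a rational singularity, and Section~\ref{s:exist} constructs the
ideal $I'$.

\section{Preliminaries on reductions}\label{s:pre}

We keep the hypotheses on $A$ from the first sentence of the Introduction.
A \emph{parameter ideal} is an ideal generated by a system of parameters
$a,b$. Since $A$ is Cohen--Macaulay, $a,b$ is a regular sequence.

We use the following standard facts \cite{SH}. An ideal $J\subset I$ is a
\emph{reduction} of $I$ if $I^{n+1}=JI^n$ for some $n$, or equivalently if
$I\subset\ol J$. For $\m$-primary $I$, every reduction contains a minimal
one, and the minimal reductions are the reductions that are parameter
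ideals. An element $x$ lies in $\ol J$ if and only if $\nu(x)\ge\nu(J)$ for
every \emph{valuation} $\nu$, by which we mean a discrete valuation of the
fraction field that is nonnegative on $A$. We write $\ell$ for length and
$e(I)$ for multiplicity.

An $\m$-primary ideal $I$ is \emph{stable} if $I^2=QI$ for some minimal
reduction $Q$. The next lemma is well known (cf.\ \cite{Va}).

\begin{lem}\label{stable}
If $I$ is stable, then $I^2\subset\core(I)$.
\end{lem}

\begin{proof}
For any minimal reduction $Q$ we have $\ell(A/Q)=e(I)$ and
$Q/QI\cong(A/I)^{\oplus2}$. Thus the ideals $QI\subset I^2$ all have the
same colength. One of them equals $I^2$, so all of them do, and
$I^2\subset Q$ for every $Q$.
\end{proof}

By Lipman \cite{Li78}, reduced excellent surfaces have resolutions, and
$\Spec A$ is resolved by the blowing-up of some $\m$-primary ideal. The
Huneke--Itoh theorem (\cite{Hu}; in this generality
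\cite[Theorem~1]{It}) gives
\begin{equation}\label{HI}
Q\cap\ol{Q^2}=Q\,\ol Q
\end{equation}
for any ideal $Q$ generated by a regular sequence in a Noetherian ring.
These results yield the following classical criterion (cf.\
\cite[Corollary~5.4]{LT} and \cite{Sh}). We include the usual proof.

\begin{prop}\label{crit}
The following are equivalent.
\begin{enumerate}
\item $A$ is a rational singularity.
\item $\ol{Q^2}=Q\,\ol Q$ for every parameter ideal $Q$.
\item $\ol{Q^2}\subset Q$ for every parameter ideal $Q$.
\end{enumerate}
\end{prop}

\begin{proof}
By \eqref{HI}, (2) and (3) are equivalent. Given $Q$, take a resolution $X$
on which $\cL=Q\cO_X$ is invertible. Then
$H^0(X,\cL^{\otimes n})=\ol{Q^n}$, and the Koszul sequence
$0\to\cO_X\to\cL^{\oplus2}\to\cL^{\otimes2}\to0$ gives an exact sequence
\[
0\to\ol{Q^2}/Q\,\ol Q\to H^1(X,\cO_X)\to H^1(X,\cL)^{\oplus2}.
\]
So (1) implies (2). Conversely, let $X$ be a resolution obtained by blowing
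up an $\m$-primary ideal $J$, and let $Q$ be a minimal reduction of $J^n$
with $n\gg0$. Then $\cL=J^n\cO_X$ has $H^1(X,\cL)=0$ by Serre vanishing,
and the same sequence shows that (2) implies (1).
\end{proof}

\section{The inclusion problem for cores}\label{s:main}

Huneke and Swanson \cite{HS} raised the following question; see also
\cite[Question~5.5.2]{HyS}.

\begin{quest}
Does an inclusion $I'\subset I$ of integrally closed ideals imply
$\core(I')\subset\core(I)$?
\end{quest}

Lee \cite{Lee} showed that the answer is negative in a regular local ring
of dimension four. For $\m$-primary ideals in dimension two the answer is
as follows.

\begin{thm}\label{main}
For an excellent normal local domain $(A,\m)$ of dimension two with
infinite residue field, the following are equivalent.
\begin{enumerate}
\item $\core(I')\subset\core(I)$ for all integrally closed $\m$-primary
ideals $I'\subset I$.
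\item $A$ is a rational singularity.
\end{enumerate}
\end{thm}

\begin{proof}
Theorem~\ref{incl} gives $(2)\Rightarrow(1)$, and Proposition~\ref{fail}
gives $(1)\Rightarrow(2)$.
\end{proof}

The next proposition uses the construction of Section~\ref{s:exist}. The
last paragraph of its proof follows the plan of \cite[\S3]{OWY}.

\begin{prop}\label{fail}
If $A$ is not a rational singularity, then there are integrally closed
$\m$-primary ideals $I'\subset I$ with $\core(I')\not\subset\core(I)$.
\end{prop}

\begin{proof}
By Proposition~\ref{crit}, there are a system of parameters $a,b$ and an
element $x\in\ol{(a,b)^2}$ with $x\notin(a,b)$. These conditions still hold
for $x+\lambda a^2$ with $\lambda\in A$. A minimal prime of $(b)$ does not
contain $a$, so the $\lambda$ for which it contains $x+\lambda a^2$ lie in
at most one class modulo $\m$. We may therefore assume that $x,b$ is a
system of parameters. Put
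\[
Q=(ax,\,b^3),\qquad I=\ol Q,\qquad f=bx.
\]
Then $Q$ is a parameter ideal. We claim that $f\in I$ and $f^2\notin Q$.

Let $\nu$ be a valuation. If $\nu(b)\ge\nu(a)$, then $\nu(f)\ge\nu(ax)$.
Otherwise $\nu(x)\ge2\nu(b)$, and $\nu(f)\ge\nu(b^3)$. Hence $f\in I$. If
$b^2x^2\in(ax,b^3)$, then $b^2x\in(a,b^3)$ because $x$ is regular modulo
$b^3$, and then $x\in(a,b)$ because $b$ is regular modulo $a$. This
contradiction proves the claim.

Choose $h\in Q$ outside the minimal primes of $(f)$. Theorem~\ref{exist}
provides a stable integrally closed $\m$-primary ideal
$I'\subset(f,h)\subset I$ containing some $g\in f+hA$. By
Lemma~\ref{stable}, $g^2\in\core(I')$. But $g^2\equiv f^2\not\equiv0$
modulo $Q$, so $g^2\notin\core(I)$.
\end{proof}

\begin{exam}
Let $A=k[[x,y,z]]/(x^3+y^3+z^3)$, where $k$ is algebraically closed of any
characteristic other than $3$. The curve $B=A/(x)$ consists of three lines,
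and its normalization $\widetilde B$ satisfies $y^n\widetilde B=\m^nB$ for
$n\ge2$. The construction in the proof of Theorem~\ref{exist}, with $g=x$
and $w=y^2$, gives the stable integrally closed ideal $I'=(x)+\m^4$. Thus
$x^2\in\core(I')$. On the other hand $x^2\notin\core(\m)$, since $(y,z)$ is
a reduction of $\m$ that does not contain $x^2$.
\end{exam}

\section{Inclusion of cores in a rational singularity}\label{s:rat}

We need one property of the core of a stable ideal. It is a consequence of
the known formula $\core(I)=Q^2:I$ (see \cite[Lemma~4.1]{OWY}), but it has
a short direct proof. The ring $S$ below is the blowing-up ring of a curve,
which Huneke and Trung use to compute cores in dimension one
\cite[\S3]{HT}.

\begin{lem}\label{kill}
Let $I$ be an $\m$-primary ideal, and let $a,b\in I$ satisfy $I^2=(a,b)I$.
Then $I^2\core(I)\subset(a^2,b^2)$.
\end{lem}

\begin{proof}
It is enough to show that
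\begin{equation}\label{half}
I\core(I)\subset(a^2,b).
\end{equation}
Indeed, by symmetry we then have
\[
I^2\core(I)=(a,b)I\core(I)\subset a(a,b^2)+b(a^2,b)\subset(a^2,b^2).
\]

Put $B=A/(b)$ and $S=a^{-1}IB\subset B[1/a]$. Since $I^2B=aIB$, the finite
$B$-module $S$ is a ring containing $B$. It has finitely many maximal
ideals, all lying over $\m B$, and $A/\m$ is infinite. So for each $s\in S$
there is $\lambda\in B$ such that $s-\lambda$ is a unit. Hence $S$ is
generated over $B$ by its units. In other words, $I$ is generated by $b$
and the elements $c\in I$ for which $c/a$ is a unit of $S$.

For such a $c$, write the inverse of $c/a$ as $c'/a$ with $c'\in I$. Then
\[
a^2=cc'+bd\qquad\text{for some }d\in A.
\]
Here $bd\in I^2=aI+bI$, so $d\in I$ because $b$ is regular modulo $a$. It
follows that $(a,b)^2\subset(c',b)I$, and
$I^3=(a,b)^2I\subset(c',b)I^2$. Thus $(c',b)$ is a reduction of $I$, and
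$c\cdot\core(I)\subset(cc',b)=(a^2,b)$. This proves \eqref{half}.
\end{proof}

\begin{thm}\label{incl}
If $A$ is a rational singularity and $I'\subset I$ are integrally closed
$\m$-primary ideals, then $\core(I')\subset\core(I)$.
\end{thm}

\begin{proof}
Let $x\in\core(I')$, and let $Q=(u,v)$ be any minimal reduction of $I$. We
must show that $x\in Q$. Fix a minimal reduction $Q'=(a,b)$ of $I'$. By
Proposition~\ref{crit}, we have $I^2=QI$ and $\ol{(Q')^2}=Q'I'=(I')^2$.
Since $a^2,b^2\in I^2$, we can write
\[
a^2=pu+qv,\qquad b^2=ru+sv\qquad\text{with }p,q,r,s\in I.
\]
The determinant $\Delta=ps-qr$ satisfies
\begin{equation}\label{cramer}
u\Delta=sa^2-qb^2,\qquad v\Delta=pb^2-ra^2.
\end{equation}
Hence $\Delta Q\subset I(Q')^2$. As $\nu(Q)=\nu(I)$ for every valuation
$\nu$, we get $\Delta\in\ol{(Q')^2}=(I')^2$. Lemma~\ref{kill}, applied to
$I'$, now gives
\[
x\Delta=ya^2+zb^2\qquad\text{for some }y,z\in A.
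\]
Multiplying by $u$ and by $v$ and using \eqref{cramer}, we find
\[
(xq+uz)b^2=(xs-uy)a^2,\qquad (xp-vz)b^2=(xr+vy)a^2.
\]
Since $a^2,b^2$ is a regular sequence, $xq+uz$ and $xp-vz$ are multiples of
$a^2$. Therefore
\[
xa^2=u(xp-vz)+v(xq+uz)\in a^2Q,
\]
and $x\in Q$.
\end{proof}

The final calculation verifies the inclusion $(a^2,b^2):\Delta\subset Q$,
a classical property of the determinant relating two regular sequences
(cf.\ \cite{Wi}).

\section{Existence of stable integrally closed ideals}\label{s:exist}

We first move a given element so that it defines a reduced curve. This is
a weak form of the local Bertini theorem (cf.\ \cite{Fl}), and counting
components suffices to prove it. For a prime $P$ of height one, let $\nu_P$
be the valuation of $A_P$.

\begin{lem}\label{reduced}
If $f,h$ is a system of parameters, then $A/(g)$ is reduced for some
$g\in f+hA$.
\end{lem}

\begin{proof}
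For $g\in f+hA$ we have $(g,h)=(f,h)$. The associativity formula for the
multiplicity of $h$ on $A/(g)$ reads
\[
\ell(A/(f,h))=\sum_P\nu_P(g)\,\ell\bigl(A/(P+hA)\bigr),
\]
where $P$ runs over the minimal primes of $(g)$. So the number of these
primes is bounded independently of $g$. Choose $g_0\in f+hA$ with the
largest number of them, say $P_1,\dots,P_n$. None of them contains $h$.

The localization of $A$ at the complement of $\bigcup P_i$ is a semilocal
Dedekind domain, hence a principal ideal domain. So there is $t\in A$ with
$\nu_{P_i}(t)=1$ when $\nu_{P_i}(g_0)\ge2$, and $\nu_{P_i}(t)=2$ when
$\nu_{P_i}(g_0)=1$. Then $g=g_0+ht$ has $\nu_{P_i}(g)=1$ for all $i$. By
the maximality of $n$, the ideal $(g)$ has no other minimal prime. Since
$A$ is normal, $(g)=P_1\cap\dots\cap P_n$.
\end{proof}

The next result takes the place of \cite[Theorem~5.1]{OWY}.

\begin{thm}\label{exist}
For every system of parameters $f,h$, there is a stable integrally closed
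$\m$-primary ideal $J\subset(f,h)$ that contains an element of $f+hA$.
\end{thm}

\begin{proof}
Take $g$ as in Lemma~\ref{reduced}. Let $\widetilde B$ be the normalization
of $B=A/(g)$, and let $\pi\colon A\to\widetilde B$ be the natural map. As
$B$ is excellent, reduced and one-dimensional, $\widetilde B/B$ has finite
length. So some power $w=h^n$ with $n\ge1$ satisfies
$w\widetilde B\subset B$. Define
\[
C=\pi^{-1}(w\widetilde B),\qquad J=\pi^{-1}(w^2\widetilde B).
\]
The ideal $w^2\widetilde B$ is generated by a nonzerodivisor of a normal
ring, so it is integrally closed, and hence so is $J$. Since
$\pi(C)=w\widetilde B$, we have $J=(g)+wC$. In particular
$(g,w^2)\subset J\subset(f,h)$, and $J$ is $\m$-primary. Finally
$C^2\subset J$ by definition, so
\[
J^2=gJ+w^2C^2\subset(g,w^2)J\subset J^2.
\]
Thus $J$ is stable.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CPU} A.~Corso, C.~Polini and B.~Ulrich, \emph{Core and residual
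intersections of ideals}, Trans. Amer. Math. Soc. \textbf{354} (2002),
2579--2594.

\bibitem{Fl} H.~Flenner, \emph{Die S\"atze von Bertini f\"ur lokale Ringe},
Math. Ann. \textbf{229} (1977), 97--111.

\bibitem{Hu} C.~Huneke, \emph{Hilbert functions and symbolic powers},
Michigan Math. J. \textbf{34} (1987), 293--318.

\bibitem{HS} C.~Huneke and I.~Swanson, \emph{Cores of ideals in
2-dimensional regular local rings}, Michigan Math. J. \textbf{42} (1995),
193--208.

\bibitem{HT} C.~Huneke and N.~V.~Trung, \emph{On the core of ideals},
Compos. Math. \textbf{141} (2005), 1--18.

\bibitem{HyS} E.~Hyry and K.~E.~Smith, \emph{On a non-vanishing conjecture
of Kawamata and the core of an ideal}, Amer. J. Math. \textbf{125} (2003),
1349--1410.

\bibitem{It} S.~Itoh, \emph{Integral closures of ideals generated by
regular sequences}, J. Algebra \textbf{117} (1988), 390--401.

\bibitem{Lee} K.~Lee, \emph{A short note on containment of cores}, Comm.
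Algebra \textbf{36} (2008), no.~10; arXiv:math/0703366.

\bibitem{Li} J.~Lipman, \emph{Rational singularities, with applications to
algebraic surfaces and unique factorization}, Publ. Math. IH\'ES
\textbf{36} (1969), 195--279.

\bibitem{Li78} J.~Lipman, \emph{Desingularization of two-dimensional
schemes}, Ann. of Math. (2) \textbf{107} (1978), 151--207.

\bibitem{LT} J.~Lipman and B.~Teissier, \emph{Pseudo-rational local rings
and a theorem of Brian\c{c}on--Skoda about integral closures of ideals},
Michigan Math. J. \textbf{28} (1981), 97--116.

\bibitem{OWYgood} T.~Okuma, K.-i.~Watanabe and K.~Yoshida, \emph{Good ideals
and $p_g$-ideals in two-dimensional normal singularities}, Manuscripta
Math. \textbf{150} (2016), 499--520.

\bibitem{OWYrees} T.~Okuma, K.-i.~Watanabe and K.~Yoshida, \emph{Rees
algebras and $p_g$-ideals in a two-dimensional normal local domain}, Proc.
Amer. Math. Soc. \textbf{145} (2017), 39--47.

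\bibitem{OWY} T.~Okuma, K.-i.~Watanabe and K.~Yoshida, \emph{A
characterization of two-dimensional rational singularities via core of
ideals}, J. Algebra \textbf{499} (2018), 450--468; arXiv:1511.01553.

\bibitem{PU} C.~Polini and B.~Ulrich, \emph{A formula for the core of an
ideal}, Math. Ann. \textbf{331} (2005), 487--503.

\bibitem{RS} D.~Rees and J.~D.~Sally, \emph{General elements and joint
reductions}, Michigan Math. J. \textbf{35} (1988), 241--254.

\bibitem{Sh} K.~Shibata, \emph{Rational singularities, $\omega$-multiplier
ideals and cores of ideals}, doctoral thesis, University of Tokyo; also
Michigan Math. J. \textbf{66} (2017).

\bibitem{SH} I.~Swanson and C.~Huneke, \emph{Integral closure of ideals,
rings, and modules}, London Math. Soc. Lecture Note Ser. \textbf{336},
Cambridge Univ. Press, 2006.

\bibitem{Va} G.~Valla, \emph{On form rings which are Cohen--Macaulay}, J.
Algebra \textbf{58} (1979), 247--250.

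\bibitem{Wi} H.~Wiebe, \emph{\"Uber homologische Invarianten lokaler
Ringe}, Math. Ann. \textbf{179} (1969), 257--274.

\end{thebibliography}

\end{document}
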